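\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of the tight bounds for graph exploration\\
with pebbles and multiple agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agent has to visit every vertex of an unknown undirected graph with at most $n$ anonymous vertices and locally numbered edges. Disser, Hackfeld and Klimm proved that, with constant memory, the number of pebbles required for this task is $\Theta(\log\log n)$, and that the same is true of the number of cooperating agents. We give a short proof of their full result.

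For the upper bound, we reduce their recursion to one statement: constantly many counters modulo $z$ suffice to operate a pebble as a counter modulo $z^2$. The algorithm takes polynomial time, is not told $n$, and halts at its starting vertex. For the lower bound, we follow an approach of Cook and Rackoff and trap all agents in one explicit cubic graph, the cube-connected cycles. The analysis is a single counting lemma. It shows that $(\varepsilon-o(1))\log\log n$ agents or pebbles are needed even with $O((\log n)^{1-\varepsilon})$ bits of memory per agent.
\end{abstract}

\section{Introduction}

Graph exploration asks how much an automaton must remember in order to find every vertex of a graph that it can only inspect locally. For one agent on its own, the answer is $\Theta(\log n)$ bits. The upper bound is due to Reingold~\cite{Rei}, and the lower bound to Fraigniaud et al.~\cite{FIPPP}.

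An agent with less memory can compensate by leaving pebbles on vertices or by working with other agents. Disser, Hackfeld and Klimm~\cite{DHK16,DHK} determined how much of this help is required: $\Theta(\log\log n)$ pebbles or agents. Both halves of their proof are long. The algorithm rests on a simulation between walking Turing machines. The lower bound builds a hierarchy of nested barriers, each tailored to all subsets of agents of a given size, and then estimates where the agents can be within this hierarchy. In this paper we prove the same theorem without either construction.

\subsection{Our results}

We reprove the upper and lower bounds of~\cite{DHK} in both models. As there, the algorithm calls Reingold's exploration sequences. The lower bound uses no outside result.

\subsubsection{Results for exploration with pebbles}

There is an agent with four states that explores every $n$-vertex graph in polynomial time using $O(\log\log n)$ pebbles. It does not know $n$, and it halts at its starting vertex holding all pebbles (Corollary~\ref{cor:pebbles}). Conversely, an agent with $O((\log n)^{1-\varepsilon})$ bits of memory needs $\Omega(\log\log n)$ pebbles (Corollary~\ref{cor:lower}).

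\subsubsection{Results for multi-agent exploration}

The same guarantees are achieved by $O(\log\log n)$ agents with three states each (Corollary~\ref{cor:agents}). Conversely, any $k$ agents with $s\ge2$ states each fail on a cubic graph with at most $16s^{2^{3k+2}}$ vertices (Theorem~\ref{thm:trap}). This implies the bound $O(s^{2^{5k}})$ of~\cite{DHK}, and our graph depends only on $k$ and $s$. Moreover, $\Omega(\log\log n)$ agents are needed if each has $O((\log n)^{1-\varepsilon})$ bits (Theorem~\ref{thm:lower}).

\subsection{Related work}

Blum and Kozen~\cite{BK} found traps for three finite automata, and Rollik~\cite{Rol} for any finite number. Rollik's traps, and the smaller ones of Fraigniaud et al.~\cite{FIRT}, have a size given by a tower of exponentials. The doubly exponential bound of~\cite{DHK} refines this line of constructions.

Our lower bound belongs to a different line. Cook and Rackoff~\cite{CR} studied jumping automata, in which one finite control moves several pebbles. They bounded the number of vertices that such an automaton reaches in a high-dimensional torus, and their bound is doubly exponential in the number of pebbles. Sch\"opp~\cite{Sch} extended it to graphs of group actions, and lamplighter groups serve as hard instances in that work and in that of Hofmann and Sch\"opp~\cite{HS}. Gusev, Ivanov-Pogodaev and Kanel-Belov~\cite{GIK} showed that infinite periodic groups trap cooperating automata. The plan of \S\,\ref{sec:lower} is taken from~\cite{CR,Sch}: choose a graph whose symmetries have small order, and group together the agents that have met. Our graph, the cube-connected cycles~\cite{PV}, is a Cayley graph of a finite lamplighter group. What we add is the short count in Lemma~\ref{lem:count}, which we have not seen elsewhere.

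Exploration sequences, and the device of replacing vertices by cycles in order to apply them to irregular graphs, are due to Kouck\'y~\cite{Kou02,Kou03}. The idea behind our algorithm is that of~\cite{DHK}: a pebble encodes a number by its rank among the distinct vertices of a walk, and the memory so gained generates a longer walk. The two reductions in \S\,\ref{sec:relation} are also variants of theirs.

\subsection{Techniques and outline of the paper}

The model is described in \S\,\ref{sec:model}. In \S\,\ref{sec:upper} we let the agent walk on the ends of edges, where every step has an inverse. It can then move back and forth along a walk at will, so it needs no closed walks and no markers for their starting points. Each pebble holds one counter and also serves as the marker that detects repeated vertices. A fixed collection of programs then squares the range of the counters from one level to the next.

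In \S\,\ref{sec:lower} we count, up to symmetry, the configurations that occur in runs whose meetings connect all the agents. Deleting one end of a shortest such run splits the agents into smaller groups that do not interact. Two configurations of each group, with a little extra information, determine the configuration we started from. Each further agent therefore roughly squares the count. We never have to follow a computation through its successive mergers of groups or to estimate how far apart the agents are.

\section{Terminology and model}\label{sec:model}

\subsection{The graph}

The graph $G$ is simple, undirected and connected, and has $n\ge2$ vertices. The vertices have no names. The edges at a vertex $v$ of degree $d_v$ are numbered by the \emph{ports} $0,\dots,d_v-1$. A \emph{dart} is a pair $(v,l)$ of a vertex and one of its ports. Logarithms are to base two, and $O(\log\log n)$ is read as $O(1)$ for small $n$.

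\subsection{The agents}

An agent is a deterministic automaton. An agent with $s$ states has $\log s$ bits of memory. In each transition it sees its state, the degree of its vertex $v$, and its \emph{entry port} $l$. This is the port through which it last arrived, and is $0$ at the start. We say that the agent \emph{stands on} the dart $(v,l)$. It chooses a new state and either stays or leaves through a port. Leaving through port $(l+e)\bmod d_v$ is a move with \emph{offset} $e$.

An agent may own distinguishable pebbles, all of which it carries at the start. It sees which pebbles it carries and which lie at its vertex, and it may drop and pick up any of these before moving.

Cooperating agents may have different transition functions. They start at a common vertex and act synchronously. Each sees which other agents are at its vertex, and their states. A graph is \emph{explored} if each vertex is visited by some agent, and is a \emph{trap} otherwise.

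To describe one algorithm for all $n$, we give it an unlimited numbered supply of pebbles, and where needed of memory bits, which are initially zero. It \emph{uses} $p$ pebbles and $b$ bits on $G$ if it only ever drops the first $p$ pebbles and sets the first $b$ bits. Discarding the others leaves a finite agent with the same behavior on $G$.

\subsection{Relationship between agent models}\label{sec:relation}

In both lemmas below, $A$ is an agent that on $G$ uses $b\ge1$ bits and $p$ pebbles, and whose last transition leaves it in place holding all its pebbles. The simulating rules do not depend on $G$, $b$ or $p$.

\begin{lemma}\label{lem:bits}
An agent with four states and $O(b+p)$ pebbles can visit the same vertices as $A$ and halt at the same vertex with all its pebbles, making at most three transitions for each transition of $A$.
\end{lemma}

\begin{proof}
Add a pair of \emph{twin} pebbles for each bit. Between simulated transitions, one twin of each bit equal to $1$ lies at the current vertex, and all other twins are carried.

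In its first state, the agent reads the memory of $A$ from the ground, performs the transition of $A$, and leaves the new memory on the ground. If $A$ crosses an edge, the agent crosses it and enters a second state. There it drops every twin whose partner is missing from its hand, and goes back. In a third state it collects all twins at the old vertex and crosses again. It now stands on the same dart as $A$, with the memory on the ground. When $A$ halts, the agent collects the twins and enters its fourth, halting state.
\end{proof}

Replacing a pebble by an agent takes some care, because agents do not see each other's entry ports. Call $A$ \emph{tidy} if
\begin{enumerate}[label=(\roman*),nosep]
\item its actions, with moves expressed as offsets, depend only on its memory and on the pebbles it sees, and
\item it picks up a pebble only while standing on the dart on which it dropped it.
\end{enumerate}

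\begin{lemma}\label{lem:agents}
If $A$ is tidy, then any $k\ge2\max\{b,p\}$ agents with three states each can follow the walk of $A$, transition for transition, and halt together where $A$ halts.
\end{lemma}

\begin{proof}
The odd-numbered agents represent the bits and have states $0$ and $1$. The even-numbered agents represent the pebbles and have states \emph{carried} and \emph{dropped}. Each also has a halting state. We maintain that the bits and the carried pebbles stand on the dart of $A$. By~(i), every agent at that vertex can compute the next action of $A$ and update its own state. Dropped pebbles stay where they are, and the other agents apply the offset chosen by $A$. By~(ii), a pebble that is being picked up stands on the dart of $A$ too, so they all take the same edge.
\end{proof}

\section{Exploration algorithms}\label{sec:upper}

We use the \emph{steps} $\rho$, $\rho^{-1}$ and $\iota$, which are permutations of the darts. Here $\rho(v,l)=(v,(l+1)\bmod d_v)$, and $\iota=\iota^{-1}$ exchanges the two darts of each edge. An agent performs $\iota$ by a move with offset $0$, and $\rho^{\pm1}$ by two moves with offsets $\pm1$ and $0$.

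A \emph{cubic multigraph} on a vertex set $W$ is given by an involution of $W\times\{0,1,2\}$ that pairs up the ports. Loops and parallel edges are allowed, and a fixed point is a loop.

\begin{theorem}[{Reingold~\cite[Corollary~5.5]{Rei}}]\label{thm:reingold}
Given $N$, one can print in space $O(\log N)$ a sequence of offsets that, from any vertex and entry port, visits all vertices of every connected cubic multigraph on $N$ vertices.
\end{theorem}

By concatenating the sequences for $1,\dots,N$, we may read this as ``at most $N$ vertices''.

\begin{lemma}\label{lem:walk}
Given $z\ge2$, one can print in space $O(\log z)$ a word of steps that, from any dart of any $n$-vertex graph, passes through darts of at least $\min\{z,n\}$ different vertices.
\end{lemma}

\begin{proof}
The darts of $G$ are the vertices of a connected cubic multigraph $D$, in which ports $0,1,2$ of a dart $a$ lead to ports $1,0,2$ of $\rho a,\rho^{-1}a,\iota a$, respectively. In $D$ the port of departure determines the port of arrival. Hence the offsets of Theorem~\ref{thm:reingold} for $N=z^2$, started with entry port $0$, translate with constant extra memory into a word of steps that does not depend on $G$.

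Let $X$ be the set of darts that this word visits. We claim that $X$ contains all darts or at least $z^2$ darts. If not, choose a dart $y\notin X$ adjacent to $X$ in $D$. Keep only $X\cup\{y\}$, and turn every port leading out of this set into a loop. The result is a connected cubic multigraph with at most $z^2$ vertices. The walk in it is unchanged and misses $y$, contrary to Theorem~\ref{thm:reingold}.

Now insert $\iota\iota$ at the start of the word and after each letter, so that it reaches both endpoints of every dart in $X$. The lemma follows, since fewer than $z$ vertices of a simple graph span fewer than $z^2$ darts.
\end{proof}

\begin{definition}
A \emph{program} is a finite flowchart with finitely many counters. It is run with a parameter $z\ge2$, a power of two, and its counters take values in $\Z_z$. Its instructions are: add $\pm1$ to a counter; test a counter for zero; take a step; and drop, pick up or look for one designated pebble.
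\end{definition}

By the usual simulation of tapes by counters (cf.~\cite{FMR}), a program can carry out any computation of space $O(\log z)$. Indeed, it obtains $z-1$ by subtracting $1$ from $0$. With a few spare counters, counting loops copy, compare, double and halve numbers below $z$, and hence read and write their bits. A tape of $C\log z$ bits then fits into $C$ counters. Each tape operation costs $z^{O(1)}$ instructions, and neither the flowchart nor the number of counters depends on $z$.

Fix $z$, and let $w_1\dots w_T$ be the word of Lemma~\ref{lem:walk} for $z^2$. It is printed in space $O(\log z)$, so $T=z^{O(1)}$. For a dart $a$, put $a_0=a$ and $a_t=w_ta_{t-1}$. Call a time $t$ \emph{fresh} if the vertex of $a_t$ is not the vertex of an earlier dart of this sequence. Let $0=t_0<t_1<\cdots$ be the fresh times. There are at least $\min\{z^2,n\}$ of them. For $0\le x<z^2$, a pebble that was dropped on $a_{t_x}$ and still lies there has \emph{value $x$ relative to $a$}. Its value is $0$ exactly when it lies at the vertex of $a$.

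\begin{lemma}\label{lem:counter}
There are programs, independent of $z$, that do the following when started on a dart~$a$.
\begin{enumerate}[nosep]
\item \textsc{Count} starts and ends with the pebble in hand. It decides whether $n\ge z^2$, and explores $G$ if $n<z^2$.
\item If $n\ge z^2$, then $\textsc{Add}_{\pm}$ changes the value of the pebble relative to $a$ by $\pm1$ modulo $z^2$.
\item If $n\ge z^2$ and $g$ is a step, then $\textsc{Shift}_g$ turns value $x$ relative to $a$ into value $x$ relative to $ga$.
\end{enumerate}
Each program starts with all counters zero, executes $z^{O(1)}$ instructions, and ends on $a$ with all counters zero. It picks up the pebble only on the dart on which it was dropped.
\end{lemma}

\begin{proof}
The program stores a time $t$ and stands on $a_t$. It can increase or decrease $t$, because it can recompute any letter of the word and every step has an inverse. With the pebble in hand it can test whether $t$ is fresh: it drops the pebble on $a_t$, looks for it from $a_{t-1},\dots,a_0$, and returns to $a_t$ to pick it up.

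\textsc{Count} counts the fresh times. If there are at least $z^2$, then $n\ge z^2$. Otherwise there are exactly $n$, and every vertex has been visited.

For the other programs we use two routines, each of which returns to the dart where it began. The routine $\textsc{Put}(x)$ counts fresh times until it reaches $t_x$, and drops the pebble there. The routine \textsc{Take} increases $t$ from $0$ until it sees the pebble. If the value is $x$, this happens at time $t_x$. It picks up the pebble and finds $x$ by counting the earlier fresh times. Now put
\begin{align*}
\textsc{Add}_{\pm}&:\quad x\leftarrow\textsc{Take};\ \ \textsc{Put}((x\pm1)\bmod z^2),\\
\textsc{Shift}_g&:\quad x\leftarrow\textsc{Take};\ \ \text{step }g;\ \ \textsc{Put}(x);\ \ \text{step }g^{-1}.
\end{align*}
All of this takes space $O(\log z)$ and time $z^{O(1)}$. At the end, the program counts each counter down to zero.
\end{proof}

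The programs need counters modulo $z$ and provide counters modulo $z^2$, so they can be stacked.

\begin{theorem}\label{thm:upper}
There is a tidy agent that explores every $n$-vertex graph in $n^{O(1)}$ transitions using $O(\log\log n)$ pebbles and $O(\log\log n)$ bits. It is not given $n$, and it halts at its starting vertex with all pebbles.
\end{theorem}

\begin{proof}
Let $K\ge1$ bound the number of counters in the programs of Lemma~\ref{lem:counter}, and let $z_i=2^{2^i}$. \emph{Level $i$} consists of $K$ counters modulo $z_i$. The counters of level $0$ are bits of memory. Each counter of level $i+1$ is a pebble of its own, and its content is the value of that pebble relative to the current dart, for the parameter $z=z_i$.

We show by induction that, if $n\ge z_i$, the agent can execute the instructions of a program at level $i$, with all counters of lower levels zero before and after each instruction. The designated pebble belongs to level $i+1$, and the agent drops it, picks it up and looks for it directly. At level $0$ the remaining instructions are also direct. At level $i+1$, where $n\ge z_{i+1}=z_i^2$, they are executed as follows.
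\begin{itemize}[nosep]
\item To test a counter for zero, look for its pebble at the current vertex.
\item To add $\pm1$ to a counter, run $\textsc{Add}_\pm$ on its pebble at level $i$.
\item To take a step $g$, run $\textsc{Shift}_g$ at level $i$ on each of the $K$ pebbles of level $i+1$, and then take the step $g$ at level $i$.
\end{itemize}
By Lemma~\ref{lem:counter}, these have the intended effect and leave the counters of level $i$ at zero.

Let $\tau_i$ be the largest number of transitions spent on an instruction of level $i$. For a sufficiently large constant $\gamma$ we have $\tau_0\le z_0^\gamma$ and $\tau_{i+1}\le z_i^\gamma\tau_i$. Hence $\tau_i\le z_i^\gamma$.

The algorithm proceeds in rounds $i=0,1,\dots$. In round $i$ it runs \textsc{Count} at level $i$ with a pebble of level $i+1$. If $n\ge z_{i+1}$, it drops the $K$ pebbles of level $i+1$, which gives them value $0$, and starts the next round. Otherwise $G$ has been explored. The agent is then on its starting dart and all counters are zero, so all dropped pebbles lie at its vertex. It collects them and halts.

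Round $i$ is reached only if $n\ge z_i$. This justifies the use of level $i$, and shows that the last round $r$ satisfies $r\le\log\log n$. The agent uses $K(r+1)$ pebbles and makes $\sum_{i\le r}z_i^{O(1)}=n^{O(1)}$ transitions. Besides the $K$ bits of level $0$, it stores for each level in use which program is running, on which pebble, and how far it has advanced in its flowchart and current instruction. This is $O(1)$ bits per level. Finally, the agent moves only by offsets and never consults a degree or a port number, so it is tidy by the last assertion of Lemma~\ref{lem:counter}.
\end{proof}

Applying Lemmas~\ref{lem:bits} and~\ref{lem:agents} to this agent gives the two upper bounds.

\begin{corollary}\label{cor:pebbles}
An agent with four states explores every $n$-vertex graph in polynomial time using $O(\log\log n)$ pebbles. It is not given $n$, and it halts at its starting vertex with all pebbles.
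\end{corollary}

\begin{corollary}\label{cor:agents}
A set of $O(\log\log n)$ agents with three states each explores every graph with at most $n$ vertices in polynomial time. The agents are not given $n$, and they halt at their starting vertex.
\end{corollary}

\section{Lower bound for collaborating agents}\label{sec:lower}

Fix $k$ agents with at most $s$ states each. Throughout this section, agents at the same vertex may also see each other's entry ports, which only strengthens the results. We let the agents run forever, and an agent whose transition is undefined does nothing.

For even $m\ge4$, the graph $C_m$ of \emph{cube-connected cycles} has vertex set $\Z_2^m\times\Z_m$. The vertex $(x,i)$ is joined to $(x,i+1)$ by an edge with port $i\bmod2$ at both ends, and to $(x+e_i,i)$ by an edge with port $2$ at both ends, where $e_i$ is the $i$-th unit vector. This graph is simple, connected and cubic, and has $m2^m$ vertices. The \emph{translations} $(x,i)\mapsto(x+y,i)$, for $y\in\Z_2^m$, are automorphisms that preserve the ports. Each is its own inverse, and two translations that agree on one vertex are equal.

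A \emph{team} is a nonempty subset $S$ of the agents. A \emph{configuration} of $S$ specifies a state, a vertex of $C_m$ and an entry port for each member. Its \emph{shape} is its class under translations. Let $F$ map a configuration to the next one when the members of $S$ are alone in the graph. This map commutes with translations. A \emph{run} of $S$ is a finite sequence $c,Fc,\dots,F^tc$, where $c$ is an arbitrary configuration and $t\ge0$.

\begin{definition}
The \emph{meeting graph} of a run joins two members of $S$ if they share a vertex in some configuration of the run. The run is \emph{connected} if its meeting graph is. We write $\lambda(S)$ for the number of shapes that occur in connected runs of $S$.
\end{definition}

If $U$ is a component of the meeting graph of a run, then the members of $U$ see no other agents during that run. The restriction of the run to $U$ is therefore a connected run of $U$.

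\begin{lemma}\label{lem:orbit}
If $c$ occurs in a connected run of $S$, then the sequence $c,Fc,F^2c,\dots$ contains at most $2\lambda(S)$ different configurations.
\end{lemma}

\begin{proof}
A connected run stays connected when it is prolonged, so the sequence contains at most $\lambda(S)$ shapes. Hence $F^{t+h}c=\theta F^tc$ for a translation $\theta$ and some $t\ge0$, $h\ge1$ with $t+h\le\lambda(S)$. Then $F^{t+2h}c=\theta^2F^tc=F^tc$, and $t+2h\le2\lambda(S)$.
\end{proof}

The next lemma is the heart of the lower bound.

\begin{lemma}\label{lem:count}
Let $q\ge\max\{3sm,16k^2\}$. Every team $S$ of $j$ agents satisfies $\lambda(S)\le q^{j(2^j-1)}$.
\end{lemma}

\begin{proof}
We use induction on $j$. At most $m(3s)^j\le q^j$ shapes have all members at one vertex. This settles $j=1$, so let $j\ge2$.

For every other shape counted by $\lambda(S)$, choose a shortest connected run in which it occurs, and a term $c$ of that run with this shape. The run has at least two terms, since the members are not all at one vertex in $c$. Delete an end term $f'$ other than the term $c$, and let $f$ be the term next to it. What remains is a run that contains $c$ and $f$ and, by minimality, is not connected. We record the following data.
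\begin{enumerate}[label=(\alph*)]
\item Whether $f'$ was the first or the last term, and the partition of $S$ into the components of the meeting graph of the remaining run. There are at most $2j^j$ possibilities.
\item For each component $U$, the pair $(c|_U,f|_U)$ up to a common translation. Both entries lie on one connected run of $U$, and (a) tells us their order. The earlier entry has one of $\lambda(U)$ shapes. Given that entry, Lemma~\ref{lem:orbit} leaves at most $2\lambda(U)$ choices for the later one. So there are at most $2\lambda(U)^2$ possibilities for each $U$.
\item For each member, the port that leads from its vertex in $f$ to its vertex in $f'$, or the fact that these vertices are equal. There are at most $4^j$ possibilities.
\item The partition of $S$ according to the vertices occupied in $f'$. There are at most $j^j$ possibilities.
\end{enumerate}

The record determines the shape of $c$. To see this, suppose that $(c,f,f')$ and $(\tilde c,\tilde f,\tilde f')$ have the same record. By~(b), for each component $U$ some translation $\theta_U$ maps $(c|_U,f|_U)$ to $(\tilde c|_U,\tilde f|_U)$. By~(c), it also maps the vertex of each member of $U$ in $f'$ to the vertex of that member in $\tilde f'$. If members of two components $U$ and $U'$ share a vertex in $f'$, then by~(d) they share one in $\tilde f'$, and so $\theta_U=\theta_{U'}$. The run was connected before $f'$ was deleted, so the meetings in $f'$ connect all the components. Thus all the $\theta_U$ are equal, and $\tilde c$ is a translate of $c$.

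It remains to count records. There are at most $j$ components, each has at most $j-1$ members, and their sizes add up to $j$. By induction,
\[
\prod_U2\lambda(U)^2\le2^j\prod_Uq^{2|U|(2^{j-1}-1)}=2^jq^{j(2^j-2)}.
\]
Using $8j^2\le q/2$ and $j\ge2$, we conclude that
\[
\lambda(S)\le q^j+2(8j^2)^jq^{j(2^j-2)}\le q^j+\tfrac12q^{j(2^j-1)}\le q^{j(2^j-1)}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:visited}
Let $q\ge\max\{3sm,16k^2\}$. Any $k$ agents with at most $s$ states each, started at a common vertex of $C_m$, visit fewer than $q^{k2^k}$ vertices.
\end{theorem}

\begin{proof}
The initial configuration is by itself a connected run of all $k$ agents. By Lemmas~\ref{lem:orbit} and~\ref{lem:count}, they pass through at most $2q^{k(2^k-1)}$ configurations. Each occupies at most $k$ vertices, and $2k<q^k$.
\end{proof}

The remaining statements follow by choosing $m$.

\begin{theorem}\label{thm:trap}
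For all $k\ge1$ and $s\ge2$, there is a cubic graph with at most $16s^{2^{3k+2}}\le16s^{2^{5k}}$ vertices that is a trap for every set of $k$ agents with at most $s$ states each.
\end{theorem}

\begin{proof}
Take $m=2\lceil8^k\log s\rceil$ and $q=s^{3k+5}$. Then $3sm\le8^{k+1}s\log s\le q$ and $16k^2\le2^{3k+5}\le q$. Since $k(3k+5)\le2\cdot4^k$, we have $q^{k2^k}\le s^{2\cdot8^k}\le2^m$. By Theorem~\ref{thm:visited}, $C_m$ is a trap. It has $m2^m\le4^m\le16s^{4\cdot8^k}$ vertices.
\end{proof}

\begin{theorem}\label{thm:lower}
Fix $0<\varepsilon<1$. If $k$ agents with $O((\log n)^{1-\varepsilon})$ bits of memory each explore every graph with at most $n$ vertices, then $k\ge(\varepsilon-o(1))\log\log n$.
\end{theorem}

\begin{proof}
We may assume that $n$ is large and $k\le\log\log n$. For $m=2\lfloor\frac14\log n\rfloor$, the graph $C_m$ has at most $4^m\le n$ vertices, so the agents explore it. With $q=\max\{3sm,16k^2\}$, Theorem~\ref{thm:visited} gives $m<k2^k\log q$. As $\log q=O((\log n)^{1-\varepsilon})$, it follows that $k2^k=\Omega((\log n)^\varepsilon)$. Therefore $k\ge\varepsilon\log\log n-\log\log\log n-O(1)$.
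\end{proof}

A larger $\varepsilon$ only reduces the memory, so the bound $\Omega(\log\log n)$ holds for every $\varepsilon>0$.

\begin{corollary}\label{cor:lower}
For every fixed $\varepsilon>0$, an agent with $O((\log n)^{1-\varepsilon})$ bits of memory that explores every graph with at most $n$ vertices has $\Omega(\log\log n)$ pebbles.
\end{corollary}

\begin{proof}
Replace each pebble by an agent with the two states \emph{carried} and \emph{dropped}. Whenever it shares a vertex with the owner, it sees everything that the owner sees, including the owner's state and entry port. It can therefore compute the owner's transition and follow or stay accordingly. At all other times it stays. An agent with $p$ pebbles thus becomes a set of $p+1$ agents of the kind allowed in this section, and Theorem~\ref{thm:lower} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} M.~Blum and D.~Kozen. On the power of the compass (or, why mazes are easier to search than graphs). In \emph{Proc.\ FOCS}, pages 132--142, 1978.

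\bibitem{CR} S.~A. Cook and C.~W. Rackoff. Space lower bounds for maze threadability on restricted machines. \emph{SIAM J. Comput.}, 9(3):636--652, 1980.

\bibitem{DHK16} Y.~Disser, J.~Hackfeld, and M.~Klimm. Undirected graph exploration with $\Theta(\log\log n)$ pebbles. In \emph{Proc.\ SODA}, 2016.

\bibitem{DHK} Y.~Disser, J.~Hackfeld, and M.~Klimm. Tight bounds for undirected graph exploration with pebbles and multiple agents. \emph{J. ACM}, 66(6), Article 40, 2019. arXiv:1805.03476.

\bibitem{FMR} P.~C. Fischer, A.~R. Meyer, and A.~L. Rosenberg. Counter machines and counter languages. \emph{Math.\ Systems Theory}, 2:265--283, 1968.

\bibitem{FIPPP} P.~Fraigniaud, D.~Ilcinkas, G.~Peer, A.~Pelc, and D.~Peleg. Graph exploration by a finite automaton. \emph{Theoret.\ Comput.\ Sci.}, 345:331--344, 2005.

\bibitem{FIRT} P.~Fraigniaud, D.~Ilcinkas, S.~Rajsbaum, and S.~Tixeuil. The reduced automata technique for graph exploration space lower bounds. In \emph{Essays in Memory of Shimon Even}, LNCS 3895, pages 1--26, 2006.

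\bibitem{GIK} D.~Gusev, I.~A. Ivanov-Pogodaev, and A.~Kanel-Belov. Automata system in finitely generated groups (in Russian). arXiv:1812.00716, 2018.

\bibitem{HS} M.~Hofmann and U.~Sch\"opp. Pointer programs and undirected reachability. In \emph{Proc.\ LICS}, pages 133--142, 2009.

\bibitem{Kou02} M.~Kouck\'y. Universal traversal sequences with backtracking. \emph{J. Comput.\ System Sci.}, 65(4):717--726, 2002.

\bibitem{Kou03} M.~Kouck\'y. \emph{On Traversal Sequences, Exploration Sequences and Completeness of Kolmogorov Random Strings}. PhD thesis, Rutgers University, 2003.

\bibitem{PV} F.~P. Preparata and J.~Vuillemin. The cube-connected cycles: a versatile network for parallel computation. \emph{Commun.\ ACM}, 24(5):300--309, 1981.

\bibitem{Rei} O.~Reingold. Undirected connectivity in log-space. \emph{J. ACM}, 55(4), Article 17, 2008.

\bibitem{Rol} H.-A. Rollik. Automaten in planaren Graphen. \emph{Acta Inform.}, 13:287--298, 1980.

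\bibitem{Sch} U.~Sch\"opp. A formalised lower bound on undirected graph reachability. In \emph{Proc.\ LPAR}, LNCS 5330, 2008.

\end{thebibliography}
\end{document}
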